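\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\ran}{ran}

\title[Embeddings of WLD Spaces]{Lipschitz Embeddings of Weakly Lindel\"of Determined Spaces into $l_\infty$ and $c_0(I)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
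We construct in ZFC a weakly Lindel\"of determined Banach space of density continuum that embeds neither coarsely nor uniformly into $l_\infty$ or into any $c_0(I)$. Under Martin's axiom, we determine exactly the densities at which all weakly Lindel\"of determined spaces admit bi-Lipschitz embeddings into these targets. It follows that Aharoni's embedding theorem for weakly Lindel\"of determined spaces of density $\aleph_1$ is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

A real Banach space $X$ is called \emph{weakly Lindel\"of determined} (WLD) if there is a set $\Gamma\subset X$ with dense linear span such that every $\phi\in X^*$ vanishes at all but countably many points of $\Gamma$. This class contains all separable spaces, all reflexive spaces and, more generally, all weakly compactly generated spaces, see \cite{ArgM,HajMVZ}. We write $l_\infty$ for $l_\infty(\N)$ and $\cont$ for the cardinality of the continuum.

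Every separable metric space embeds isometrically into $l_\infty$, and by Aharoni's theorem \cite{Aha} it admits a bi-Lipschitz embedding into $c_0$. The problem of deciding which non-separable Banach spaces admit bi-Lipschitz embeddings into $l_\infty$ or into some $c_0(I)$ is discussed in \cite{Kal,GodLZ,HajS,HajJS}. As far as we know, for the class of WLD spaces it has been open for both targets, already at density $\aleph_1$. We prove the following.

\begin{Thm}\label{Thm:Main}
\leavevmode
\begin{enumerate}[(i)]
\item There is a WLD space $C(K)$ of density $\cont$ which admits no coarse embedding, and whose unit ball admits no uniform embedding, into $l_\infty$ or into any $c_0(I)$. If there is a Suslin tree, then such a space exists with density $\aleph_1$.
\item Assume Martin's axiom, and let $X$ be a WLD space of density $\kappa<\cont$. Then $X$ embeds into $l_\infty$ with distortion at most $3$. If moreover $\kappa=\aleph_n$ with $n$ finite, then $X$ embeds into $c_0(\kappa)$ with distortion at most $28n+10$.
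\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:Main}
\leavevmode
\begin{enumerate}[(i)]
\item If ZFC is consistent, then it does not decide whether every WLD space of density $\aleph_1$ embeds into $c_0(\omega_1)$, nor whether every such space embeds into $l_\infty$. This holds for bi-Lipschitz, uniform and coarse embeddings alike.
\item Assume Martin's axiom and let $\kappa$ be an infinite cardinal. All WLD spaces of density $\kappa$ admit a bi-Lipschitz embedding into $l_\infty$ if and only if $\kappa<\cont$. They all admit one into some $c_0(I)$ if and only if $\kappa<\min\{\cont,\aleph_\omega\}$.
\end{enumerate}
\end{Cor}

The closest earlier negative results concern $C[0,\omega_1]$, which is not WLD. Pelant, Holick\'y and Kalenda \cite{PelHK} showed that this space does not embed uniformly into any $c_0(I)$, and Kalton \cite{Kal} showed the same for $l_\infty$. On the positive side, Kalton embedded into $l_\infty$ the spaces of density at most $\cont$ with an unconditional basis. Building on \cite{PelR,AvaKR}, H\'ajek, Johanis and Schlumprecht \cite{HajJS} proved that $L_p(\mu)$, $1\le p<\infty$, embeds into some $c_0(I)$ exactly when its density is less than $\aleph_\omega$, and they extended this to certain lattices of non-trivial cotype.

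Part (ii) of Theorem~\ref{Thm:Main} requires neither an unconditional basis nor a lattice structure. For part (i) we use Kalton's interlaced tuples, with $\omega_1$ replaced by a tree that has no uncountable chain. The next section collects the set-theoretic tools.

\section{Preliminaries on Embeddings, Martin's Axiom and Baire Trees}

A map $f$ between metric spaces has \emph{distortion at most $D$} if there is a $\lambda>0$ with $\lambda d(x,y)\le d(f(x),f(y))\le D\lambda d(x,y)$ for all $x,y$. It is a \emph{uniform embedding} if it is one-to-one and both $f$ and $f^{-1}$ are uniformly continuous. It is a \emph{coarse embedding} if
\[
\omega_f(r):=\sup\{d(f(x),f(y)) : d(x,y)\le r\}
\]
is finite for every $r$, and $d(x_k,y_k)\to\infty$ implies $d(f(x_k),f(y_k))\to\infty$. Aharoni and Lindenstrauss \cite{AhaL} proved that $c_0(\cont)$ admits a bi-Lipschitz embedding into $l_\infty$. Any $\cont$ elements of $c_0(I)$ are supported on a common set of size at most $\cont$. Therefore, a metric space of cardinality at most $\cont$ that embeds uniformly or coarsely into some $c_0(I)$ embeds in the same sense into $l_\infty$.

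A partially ordered set is \emph{ccc} if every uncountable subset contains two elements with a common lower bound. It is \emph{$\sigma$-centered} if it is a countable union of sets in each of which any finitely many elements have a common lower bound in the whole set. We use Martin's axiom (MA) only through Theorem~\ref{Thm:Centered} below. Both the continuum hypothesis and $\mathrm{MA}+(\cont>\aleph_1)$ are consistent relative to ZFC, see \cite{Kun}.

We also need an observation of Kuratowski \cite{Kur}. If $|\Gamma|\le\aleph_n$, then one can assign a countable set $G(u)\subset\Gamma$ to every $n$-element set $u\subset\Gamma$ in such a way that
\begin{equation}\label{eq:Kuratowski}
\text{every $s\subset\Gamma$ with $|s|=n+1$ has an element $\gamma$ with } \gamma\in G(s\sm\{\gamma\}).
\end{equation}
For $n=0$, take $G(\es):=\Gamma$. To pass from $n$ to $n+1$, assume $\Gamma\subset\omega_{n+1}$ and choose such a map $G_\beta$ for each of the sets $\Gamma\cap\beta$ with $\beta<\omega_{n+1}$. Then put $G(u):=G_\beta(u\sm\{\beta\})$, where $\beta=\max u$.

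A \emph{tree} is a partially ordered set $T$ in which the predecessors of each element are well ordered. An \emph{antichain} in $T$ is a set of pairwise incomparable elements. Suppose that the antichains in a set $Z\subset T$ have bounded finite size, and let $\{a_1,\dots,a_N\}$ be a largest one. Every element of $Z$ is comparable with some $a_i$. The elements of $Z$ comparable with a given $a_i$ form a chain, since otherwise $a_i$ could be replaced by two elements above it. Thus
\begin{equation}\label{eq:Chains}
\text{a subset of $T$ with antichains of bounded finite size is a finite union of chains.}
\end{equation}

A set $O\subset T$ is \emph{open} if it is closed upwards, and \emph{dense} if every element of $T$ has an upper bound in $O$. By a \emph{Baire tree} we mean a non-empty tree without maximal elements and without uncountable chains in which every countable intersection of dense open sets is dense. A set $A\subset T$ is \emph{dense above $r$} if for every $s\ge r$ there is a $t\in A$ with $t>s$. In a Baire tree,
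\begin{equation}\label{eq:Baire}
\text{if } \{t : t>r\}=\bigcup_{c\in\N}A_c, \text{ then some $A_c$ is dense above some } r'\ge r.
\end{equation}
Otherwise, each of the open sets $O_c:=\{s : \text{no $t>s$ belongs to } A_c\}$ would be dense. Some $s\ge r$ would then lie in all of them, and an element $t>s$ would belong to no $A_c$.

There are two classical sources of Baire trees. For the first one \cite{BauHK,Tod}, fix a stationary set $S\subset\omega_1$ whose complement is stationary as well. Let $T(S)$ consist of the non-empty bounded subsets of $S$ that are closed in $\omega_1$, ordered by end-extension. This tree has cardinality $\cont$ and no maximal elements. It has no uncountable chain, because the union of such a chain would be a closed unbounded subset of $S$. Now let $O_1,O_2,\dots$ be dense open sets and let $t_0\in T(S)$. Since $S$ is stationary, there is a countable elementary submodel $M$ of a sufficiently large $H(\theta)$ which contains these objects and satisfies $\delta:=M\cap\omega_1\in S$. Choose $t_0<t_1<\cdots$ with $t_j\in O_j\cap M$ and $\sup_j\max t_j=\delta$. Then $\{\delta\}\cup\bigcup_j t_j$ extends $t_0$ and lies in every $O_j$. Hence $T(S)$ is a Baire tree.

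The second source is a \emph{Suslin tree}, that is, an uncountable tree all of whose chains and antichains are countable. It has cardinality $\aleph_1$. After deleting the elements that have only countably many successors, we obtain a Suslin tree in which each element has successors on all higher levels. A dense open set contains a maximal antichain, which is countable, so it contains all levels from some countable ordinal on. The resulting tree is therefore a Baire tree.

\section{The Embeddings and the Obstruction}

\begin{Thm}[see \cite{Kun}]\label{Thm:Centered}
Under MA, every ccc partially ordered set of cardinality less than $\cont$ is $\sigma$-centered.
\end{Thm}

Up to the end of the proof of Proposition~\ref{Prop:c0}, we assume MA and fix a WLD space $X\ne\{0\}$ of density $\kappa<\cont$. We choose $\Gamma$ as in the definition of a WLD space. After passing to a subset and rescaling, we may assume that $|\Gamma|\le\kappa$ and that $\Gamma$ lies in the unit ball.

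Let $\Gamma^{(k)}$ be the set of $k$-tuples $e=(e_1,\dots,e_k)$ of distinct elements of $\Gamma$, and put $\ran e:=\{e_1,\dots,e_k\}$. For $a\in\R^k$ we write
\[
ae:=\sum_{j=1}^k a_je_j,\qquad |a|:=\sum_{j=1}^k|a_j|.
\]
For $J\subset\{1,\dots,k\}$, the vector $a_J$ is obtained from $a$ by replacing the entries outside $J$ with zero. The vectors $ae$ with $k\ge1$, $a\in\Q^k$ and $e\in\Gamma^{(k)}$ form a dense subset $X_\Q$ of $X$.

\begin{Lem}\label{Lem:Classes}
For every $k\ge1$ and $\delta>0$, the set $\Gamma^{(k)}$ can be partitioned into countably many classes with the following property. If $e,e'$ lie in the same class and $J:=\{j : e_j=e'_j\}$, then for all $a,b\in\R^k$,
\begin{align}
\bigl|\,\|ae\|-\|ae'\|\,\bigr| &\le \delta|a|, \label{eq:A}\\
\|(a-b_J)e\| &\le \|ae-be'\|+2\delta(|a|+|b|), \label{eq:B}\\
\|a_Je\| &\le \|ae\|+3\delta|a|. \label{eq:C}
\end{align}
\end{Lem}

\begin{proof}
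For $e\in\Gamma^{(k)}$, take a finite $\delta/2$-net in $\{a : |a|=1\}$ and choose a norming functional of $ae$ for each $a$ in the net. This gives a finite subset $\Phi_e$ of the unit ball of $X^*$ with
\begin{equation}\label{eq:Norming}
\max_{\phi\in\Phi_e}\phi(ae)\ge\|ae\|-\delta|a|\qquad\text{for all } a\in\R^k.
\end{equation}
Call a set $p\subset\Gamma^{(k)}$ \emph{orthogonal} if
\begin{equation}\label{eq:Orthogonal}
|\phi(\gamma)|<\delta\quad\text{for all } e,e'\in p,\ \phi\in\Phi_e \text{ and } \gamma\in\ran e'\sm\ran e.
\end{equation}
Let $\mathbb P$ be the set of finite orthogonal sets, ordered by reverse inclusion.

\medskip
\noindent\textbf{First Step}: We show that $\mathbb P$ is ccc. The ultrafilter argument is modelled on the one used to specialize trees \cite{BauMR}. Given $(p_\alpha)_{\alpha<\omega_1}$ in $\mathbb P$, set
\[
S_\alpha:=\bigcup_{e\in p_\alpha}\ran e,\qquad \Psi_\alpha:=\bigcup_{e\in p_\alpha}\Phi_e .
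\]
By the $\Delta$-system lemma, we may assume that $S_\alpha\cap S_\beta$ equals a fixed set $R$ for all $\alpha\ne\beta$, and that $\Psi_\alpha=\{\phi^1_\alpha,\dots,\phi^N_\alpha\}$ with $N$ independent of $\alpha$. The sets $S_\beta\sm R$ are pairwise disjoint, so each functional vanishes on all but countably many of them. After thinning out by recursion, we may thus assume that all members of $\Psi_\alpha$ vanish on $S_\beta\sm R$ whenever $\alpha<\beta$.

Fix an ultrafilter on $\omega_1$ containing all sets with countable complement, and let $\phi^i$ be the weak$^*$ limit of $(\phi^i_\beta)_\beta$ along it. Each $\phi^i$ has countable support in $\Gamma$, so there is an $\alpha$ such that $\phi^1,\dots,\phi^N$ vanish on the finite set $S_\alpha\sm R$. Hence there is a $\beta>\alpha$ with $|\phi(\gamma)|<\delta$ for all $\phi\in\Psi_\beta$ and $\gamma\in S_\alpha\sm R$.

We check \eqref{eq:Orthogonal} for $p_\alpha\cup p_\beta$. Let $e$ belong to one of the two sets and $e'$ to the other, and let $\phi\in\Phi_e$ and $\gamma\in\ran e'\sm\ran e$. If $\gamma\notin R$, then $|\phi(\gamma)|<\delta$ by the choices above. If $\gamma\in R$, then $\gamma$ also occurs in a tuple of the set to which $e$ belongs, and the orthogonality of that set gives $|\phi(\gamma)|<\delta$. Thus $p_\alpha\cup p_\beta\in\mathbb P$.

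\medskip
\noindent\textbf{Second Step}: We define the classes. By Theorem~\ref{Thm:Centered}, $\mathbb P$ is $\sigma$-centered. It contains all singletons, so $\Gamma^{(k)}$ can be partitioned into countably many orthogonal sets. We refine this partition twice.

The functions $a\mapsto\|ae\|$ are $1$-Lipschitz and uniformly bounded on the compact set $\{a : |a|\le1\}$. By the Arzel\`a--Ascoli theorem, splitting each class into finitely many parts ensures \eqref{eq:A}.

Next, code the elements of $\Gamma$ by distinct infinite binary sequences. For each $e$, choose $l$ such that the codes of $e_1,\dots,e_k$ have distinct initial segments of length $l$, and record the ordered list of these segments. We split the classes according to this record, which takes only countably many values. For $e,e'$ in the same class, $e_i=e'_j$ now implies $i=j$.

\medskip
\noindent\textbf{Third Step}: Let $e,e'$ lie in the same class. For $j\notin J$ we have $e'_j\notin\ran e$ by the second step. Moreover,
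\[
ae-be'=(a-b_J)e-\sum_{j\notin J}b_je'_j .
\]
Apply to this identity the functional $\phi\in\Phi_e$ that \eqref{eq:Norming} provides for $a-b_J$. By \eqref{eq:Orthogonal},
\[
\|ae-be'\|\ge\|(a-b_J)e\|-\delta(|a|+|b|)-\delta|b|,
\]
which gives \eqref{eq:B}. Finally, \eqref{eq:B} applied to the pair $(0,a)$ reads $\|a_Je\|\le\|ae'\|+2\delta|a|$, and \eqref{eq:C} follows from \eqref{eq:A}.
\end{proof}

The next two propositions make up part (ii) of Theorem~\ref{Thm:Main}.

\begin{Prop}\label{Prop:linfty}
The space $X$ embeds into $l_\infty$ with distortion at most $3$.
\end{Prop}

\begin{proof}
For each $k\ge1$, each rational $\delta>0$, each class $\cC$ given by Lemma~\ref{Lem:Classes} for $k$ and $\delta$, and each $b\in\Q^k$, consider the $1$-Lipschitz function
\[
z\mapsto\inf_{e'\in\cC}\|z-be'\| .
\]
Enumerate these countably many functions as $(f_i)_{i\in\N}$, and define a $1$-Lipschitz map $f\colon X\to l_\infty$ by $f(z):=(f_i(z)-f_i(0))_{i\in\N}$.

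Let $x,y\in X_\Q$. Allowing zero coefficients, we can write $x=ae$ and $y=be$ with a common tuple $e$ and $a,b\in\Q^k$. Put $M:=|a|+|b|$, fix a rational $\delta>0$, and let $\cC$ be the class of $e$. Take $e'\in\cC$, let $J$ be the set of positions at which $e$ and $e'$ agree, and put $r:=\|x-be'\|$. Then
\begin{align*}
\|(a-b_J)e\|&\le r+2\delta M,\\
\|(b-a_J)e\|&\le r+3\delta M,\\
\|(a_J-b_J)e\|&\le r+5\delta M.
\end{align*}
The first inequality is \eqref{eq:B}. The second follows from \eqref{eq:B}, with the roles of $(a,e)$ and $(b,e')$ exchanged, together with \eqref{eq:A}. The third follows from the first by applying \eqref{eq:C} to $a-b_J$. Since
\[
a-b=(a-b_J)-(a_J-b_J)-(b-a_J),
\]
we obtain $\|x-y\|\le3r+10\delta M$.

As $e'\in\cC$ was arbitrary, the function $f_i$ associated with $\cC$ and $b$ satisfies $3f_i(x)\ge\|x-y\|-10\delta M$, while $f_i(y)=0$. Letting $\delta\to0$ gives $\|f(x)-f(y)\|\ge\frac13\|x-y\|$. By continuity, this holds for all $x,y\in X$.
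\end{proof}

\begin{Prop}\label{Prop:c0}
If $\kappa=\aleph_n$ with $n$ finite, then $X$ embeds into $c_0(\kappa)$ with distortion at most $28n+10$.
\end{Prop}

\begin{proof}
We first decompose $X_\Q$. We then construct coordinates at one scale, and finally at all scales.

\medskip
\noindent\textbf{First Step}: We write $X_\Q=\bigcup_{m\ge1}Y_m$, where each $Y_m$ is a union of sets, called \emph{pieces}, of diameter at most $14n$ and at mutual distance at least $6$.

It suffices to treat the vectors $ae$ for fixed $k$ and $a\in\Q^k$. Apply Lemma~\ref{Lem:Classes} with $\delta$ so small that $(3n+1)\delta|a|\le1$. Let $G$ be as in \eqref{eq:Kuratowski}, and fix an injection $\iota_u\colon G(u)\to\N$ for each $u$. For $e\in\Gamma^{(k)}$ and each set $P$ of $n+1$ positions, choose $p\in P$ with $e_p\in G(u)$, where $u=\{e_j : j\in P\sm\{p\}\}$, and record the pair $(p,\iota_u(e_p))$. Refine the classes according to these records. There are still countably many classes, and each class $\cC$ now has the following property:
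\begin{enumerate}
\item[$(*)$] every set $P$ of $n+1$ positions contains a position $p$ such that any two tuples in $\cC$ that agree on $P\sm\{p\}$ also agree at $p$.
\end{enumerate}

For $e\in\cC$, define
\[
\cD(e):=\bigl\{\{j : e_j\ne e'_j\} : e'\in\cC,\ \|ae-ae'\|<6\bigr\},\qquad H(e):=\bigcup\cD(e).
\]
Choose $D_1,\dots,D_q\in\cD(e)$ with union $H(e)$ and with $q\ge0$ minimal. Each $D_i$ then contains a position $p_i$ lying in none of the others. If $q\ge n+1$, apply $(*)$ to $P=\{p_1,\dots,p_{n+1}\}$ and let $p_i$ be the resulting position. The tuple $e'$ that gives rise to $D_i$ agrees with $e$ on $P\sm\{p_i\}$ but not at $p_i$, a contradiction. Hence $q\le n$.

By \eqref{eq:B} with $b=a$, we have $\|a_{D_i}e\|\le6+4\delta|a|$. Put $E_i:=D_i\sm(D_1\cup\dots\cup D_{i-1})$. The complement of each $D_l$ is the set of positions at which $e$ agrees with some member of $\cC$. We can therefore apply \eqref{eq:C} successively to the complements of $D_1,\dots,D_{i-1}$, and we get
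\[
\|a_{E_i}e\|\le6+4\delta|a|+3(n-1)\delta|a|\le7 .
\]
The sets $E_i$ partition $H(e)$, so $\|a_{H(e)}e\|\le7n$.

Now fix $\cC$ and $H\subset\{1,\dots,k\}$, and let $Y:=\{ae : e\in\cC,\ H(e)=H\}$. Divide $Y$ into pieces according to the entries of $e$ outside $H$. If $e$ and $e'$ agree outside $H$, then $\|ae-ae'\|=\|a_He-a_He'\|\le14n$. If they do not, then $\|ae-ae'\|\ge6$ by the definition of $H(e)$. The countably many sets $Y$ obtained in this way give the decomposition.

\medskip
\noindent\textbf{Second Step}: Put $B:=14n+5$. Using M.~E.~Rudin's device for producing point-finite covers, cf.~\cite{HajJS}, we associate with each piece $A$ of $Y_m$ the $1$-Lipschitz function
\[
g_{m,A}(x):=\min\Bigl\{1,\ \bigl(3-d(x,A)\bigr)^+,\ \bigl(d(x,Y_1\cup\dots\cup Y_{m-1})-1\bigr)^+\Bigr\},
\]
where $d(x,\es)=\infty$.

Only finitely many of these functions are non-zero at a given point $x$. Indeed, $d(x,Y_{m_0})<1$ for some $m_0$, so $g_{m,A}(x)=0$ for $m>m_0$. For each remaining $m$, at most one piece of $Y_m$ is at distance less than $3$ from $x$.

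On the other hand, let $m$ be minimal with $d(x,Y_m)<2$, and let $A$ be a piece of $Y_m$ with $d(x,A)<2$. If $\|x-y\|\ge B$, then $d(y,A)\ge B-14n-2=3$. Therefore
\begin{equation}\label{eq:Bump}
g_{m,A}(x)=1\quad\text{and}\quad g_{m,A}(y)=0\ \text{ whenever } \|x-y\|\ge B.
\end{equation}

\medskip
\noindent\textbf{Third Step}: We combine the dyadic scales, as in the proof of Aharoni's theorem. For $l\in\Z$, put
\[
h_{l,m,A}(x):=\min\bigl\{2^lg_{m,A}(2^{-l}x),\ (\|x\|-2^l)^+\bigr\}.
\]
These functions are $1$-Lipschitz, and there are at most $\kappa$ of them. If $h_{l,m,A}(x)\ge\eps>0$, then $\eps\le2^l<\|x\|$. By the second step, this happens for only finitely many indices. The functions thus define a $1$-Lipschitz map $h\colon X\to c_0(\kappa)$.

Let $x\ne y$ with $\|x\|\ge\|y\|$, and choose $l$ with $2^lB\le\|x-y\|<2^{l+1}B$. Then $\|x\|\ge\frac12\|x-y\|\ge2^{l+1}$. Applying \eqref{eq:Bump} to $2^{-l}x$ and $2^{-l}y$, we find a coordinate of $h$ that equals $2^l$ at $x$ and $0$ at $y$. Hence $\|h(x)-h(y)\|\ge\|x-y\|/(2B)$.
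\end{proof}

From now on we work in ZFC. For a tree $T$, let $[T]^k$ be the set of increasing tuples $\bar t=(t_1<\dots<t_k)$ in $T$. A pair $(\bar s,\bar t)$ of such tuples is \emph{interlaced} if $s_1<t_1<s_2<\dots<s_k<t_k$, and \emph{successive} if $s_k<t_1$. The following lemma carries over to Baire trees the classical fact that the Specker graphs on $\omega_1$ are uncountably chromatic.

\begin{Lem}\label{Lem:Colouring}
Let $T$ be a Baire tree, let $\chi\colon[T]^m\to\N$, and let $P\subset\{1,\dots,2m\}$ have $m$ elements. Then there is a chain $u_1<\dots<u_{2m}$ in $T$ with $\chi((u_i)_{i\in P})=\chi((u_i)_{i\notin P})$.
\end{Lem}

\begin{proof}
We consider pairs $(\bar t,r)$, where $\bar t$ is an increasing tuple of length $j\in\{0,\dots,m\}$ and $r\in T$ is an upper bound of its entries. For $c\in\N$, we define by downward recursion on $j$ when such a pair is \emph{$c$-good}. For $j=m$, this means that $\chi(\bar t)=c$. For $j<m$, it means that for every $s\ge r$ there are $r'\ge t>s$ such that $(\bar t^\frown t,r')$ is $c$-good. Here $\bar t^\frown t$ denotes $\bar t$ followed by $t$. A $c$-good pair remains $c$-good when $r$ is increased.

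We claim that for every pair $(\bar t,r)$ there are $c\in\N$ and $r'\ge r$ such that $(\bar t,r')$ is $c$-good. This is clear for $j=m$. Let $j<m$ and assume the claim for $j+1$. For each $t>r$, choose $c(t)$ and $r(t)\ge t$ such that $(\bar t^\frown t,r(t))$ is $c(t)$-good. By \eqref{eq:Baire}, one of the sets $\{t>r : c(t)=c\}$ is dense above some $r'\ge r$. Then $(\bar t,r')$ is $c$-good, which proves the claim.

In particular, there are $c$ and $r_0$ such that $(\es,r_0)$ is $c$-good. Starting from two empty tuples, we construct $r_0<u_1\le r_1<u_2\le r_2<\cdots$ so that after stage $i$ each of the two tuples forms a $c$-good pair with $r_i$. At stage $i$, we take the first tuple if $i\in P$ and the second one otherwise. The definition of goodness provides $r_i\ge u_i>r_{i-1}$ such that this tuple, extended by $u_i$, forms a $c$-good pair with $r_i$. The other tuple does so as well, since $r_i\ge r_{i-1}$. After $2m$ stages, both tuples have length $m$ and colour $c$.
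\end{proof}

\begin{Lem}\label{Lem:Concentration}
Let $T$ be a Baire tree. Suppose that $F\colon[T]^k\to l_\infty$ satisfies $\|F(\bar s)-F(\bar t)\|\le L<\infty$ for all interlaced pairs. Then the same inequality holds for some successive pair.
\end{Lem}

\begin{proof}
Assume that it fails for all successive pairs. For each such pair $(\bar s,\bar t)$, we can then choose a coordinate $i\in\N$, a sign $\sigma$ and a rational number $q$ with
\[
\sigma F_i(\bar t)<q\quad\text{and}\quad\sigma F_i(\bar s)>q+L .
\]
Successive pairs are the same as elements of $[T]^{2k}$, so this is a colouring of $[T]^{2k}$ with countably many colours. By Lemma~\ref{Lem:Colouring}, there are two successive pairs $(\bar s,\bar t)$ and $(\bar s',\bar t')$ with the same colour $(i,\sigma,q)$ such that
\[
s_1<\dots<s_k<t_1<s'_1<t_2<s'_2<\dots<t_k<s'_k<t'_1<\dots<t'_k .
\]
The pair $(\bar t,\bar s')$ is interlaced, yet $\sigma F_i(\bar s')-\sigma F_i(\bar t)>L$. This is a contradiction.
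\end{proof}

Following Todor\v cevi\'c \cite{Tod}, let $K_T$ be the set of all downward closed chains in $T$, including the empty one. It is a closed subset of $\{0,1\}^T$ and hence compact.

\begin{Prop}\label{Prop:Tree}
Let $T$ be a Baire tree with $|T|\le\cont$. Then $C(K_T)$ is a WLD space of density $|T|$. It admits no coarse embedding, and its unit ball admits no uniform embedding, into $l_\infty$ or into any $c_0(I)$.
\end{Prop}

\begin{proof}
For $t\in T$, let $x_t$ be the indicator function of the clopen set $V_t$ of chains containing $t$. The product $x_sx_t$ equals $x_{\max\{s,t\}}$ if $s$ and $t$ are comparable, and $0$ otherwise. The span of $\Gamma:=\{1\}\cup\{x_t : t\in T\}$ is thus an algebra that separates points, and it is dense by the Stone--Weierstrass theorem. The $x_t$ are at mutual distance $1$, so the density of $C(K_T)$ is $|T|$.

Let $\mu\in C(K_T)^*$ and $\eps>0$. The sets $V_t$ with $t$ in an antichain are pairwise disjoint. Hence every antichain in $\{t : |\mu(V_t)|>\eps\}$ has at most $\|\mu\|/\eps$ elements. By \eqref{eq:Chains}, this set is a finite union of chains, so it is countable. Thus $\mu$ has countable support in $\Gamma$, and $C(K_T)$ is WLD.

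For $\bar t\in[T]^k$, put $x_{\bar t}:=x_{t_1}+\dots+x_{t_k}$. The value of this function at a point of $K_T$ is the number of entries of $\bar t$ that the corresponding chain contains. Since these chains are downward closed, $\|x_{\bar t}\|=k$ and
\[
\|x_{\bar s}-x_{\bar t}\|=
\begin{cases}
1&\text{if $(\bar s,\bar t)$ is interlaced},\\
k&\text{if $(\bar s,\bar t)$ is successive}.
\end{cases}
\]

Let $f\colon C(K_T)\to l_\infty$ satisfy $\omega_f(1)<\infty$. For every $k$, Lemma~\ref{Lem:Concentration} applied to $F(\bar t):=f(x_{\bar t})$ yields two points at distance $k$ whose images are at distance at most $\omega_f(1)$. So $f$ is not a coarse embedding.

Now let $f$ be a uniformly continuous map from the unit ball to $l_\infty$. For large $k$, the lemma applied to $F(\bar t):=f(x_{\bar t}/k)$ yields two points at distance $1$ whose images are at distance at most $\omega_f(1/k)$. This bound tends to zero, so $f$ is not a uniform embedding.

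Finally, $C(K_T)$ has cardinality $\cont$. As noted in Section~2, the assertions for $c_0(I)$ therefore follow from those for $l_\infty$.
\end{proof}

Applying Proposition~\ref{Prop:Tree} to the two trees of Section~2 gives part (i) of Theorem~\ref{Thm:Main}, whose proof is now complete.

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
Under the continuum hypothesis, Theorem~\ref{Thm:Main}(i) gives a WLD space of density $\aleph_1$ with none of the embeddings in question. Under $\mathrm{MA}+(\cont>\aleph_1)$, Theorem~\ref{Thm:Main}(ii) gives bi-Lipschitz embeddings of all WLD spaces of density $\aleph_1$ into both targets. This proves (i).

The conditions in (ii) are sufficient by Theorem~\ref{Thm:Main}(ii). If $\kappa\ge\cont$, then $C(K_{T(S)})\oplus l_2(\kappa)$ is a WLD space of density $\kappa$ that embeds into neither target. If $\kappa\ge\aleph_\omega$, then the WLD space $l_2(\kappa)$ does not embed uniformly into any $c_0(I)$, by results of Pelant and R\"odl, see \cite{PelR,HajJS}.
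\end{proof}

\section{Examples}

The spaces $C(K_T)$ differ from $C[0,\omega_1]$ in a further respect.

\begin{Rem}
Assume $\mathrm{MA}+(\cont>\aleph_1)$ and let $X:=C(K_{T(S)})$. Every subset of $X$ of cardinality less than $\cont$ lies in the closed span of fewer than $\cont$ elements of $\Gamma$. This span is WLD by the Hahn--Banach theorem. So every such subset embeds into $l_\infty$ with distortion at most $3$, although $X$ itself does not even embed coarsely. In this model, the non-embeddability of $X$ is therefore not witnessed by any subset of cardinality $\aleph_1$. In particular, it is not witnessed by copies of Kalton's graphs on the sets $[\omega_1]^k$.
\end{Rem}

\begin{Expl}
The obstruction also applies to James tree spaces \cite{Jam}. Let $T$ be a Baire tree with $|T|\le\cont$. Let $JT$ be the completion of the space of finitely supported functions on $T$ under the norm
\[
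\|x\|:=\sup\Bigl(\sum_i\Bigl(\sum_{t\in S_i}x(t)\Bigr)^2\Bigr)^{1/2},
\]
where the supremum is taken over all finite families of pairwise disjoint segments $S_i=\{t : a_i\le t\le b_i\}$. The unit vectors $u_t$ indexed by an antichain form an isometric copy of an orthonormal system. For $\phi\in JT^*$, the antichains in $\{t : |\phi(u_t)|>\eps\}$ thus have at most $\|\phi\|^2/\eps^2$ elements, and \eqref{eq:Chains} shows that $JT$ is WLD.

Put $u_{\bar t}:=u_{t_1}+\dots+u_{t_k}$, so that $\|u_{\bar t}\|=k$. For an interlaced pair, every segment sum of $u_{\bar s}-u_{\bar t}$ lies in $\{-1,0,1\}$, which gives $\|u_{\bar s}-u_{\bar t}\|\le\sqrt{2k}$. For a successive pair, $\|u_{\bar s}-u_{\bar t}\|\ge k$. We now argue as in Proposition~\ref{Prop:Tree}, using the vectors $u_{\bar t}/\sqrt{2k}$ for coarse embeddings and $u_{\bar t}/k$ for uniform ones. It follows that $JT$ embeds neither coarsely nor uniformly into $l_\infty$ or into any $c_0(I)$.
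\end{Expl}

\end{document}
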